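\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\w}{\omega}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Perfect Points of Hyperbolic Lattices:\\ A Short Proof of Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Using only Minkowski's Convex Body Theorem, we reprove the theorem of M.~H.~Mertens that the Voronoi graph of an integral hyperbolic lattice is finite modulo automorphisms, so that his algorithm for the automorphism group terminates. In fixed rank, the proof bounds the number of classes of perfect points by a polynomial in the discriminant.
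\end{abstract}

\section{Introduction}
G.~F.~Voronoi \cite{Vor} classified perfect quadratic forms by walking from one form to its neighbours until no new class appears. M.~Koecher \cite{Koe} carried this method over to self-dual cones, and J.~Opgenorth \cite{Opg} to pairs of dual cones, where it produces generators for a group acting on the cones. In each application one has to show that the walk comes to an end.

For the automorphism group of an integral hyperbolic lattice this was done by M.~H.~Mertens \cite[Section 3.4]{Mer}; see \cite[Section 4.2]{DH} for a later variant of his algorithm. His proof has three ingredients. Lov\'asz's description of maximal lattice-free convex sets is used to show that the lattice points of the closed light cone form an admissible set. The reduction theory of indefinite forms due to C.~L.~Siegel \cite{Sie} supplies a fundamental domain with finitely many walls. A generalization of a criterion of Koecher then turns this domain into a finiteness statement for perfect points.

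Related finiteness results have similar prerequisites. A.~Ash's polyhedral decompositions of homogeneous self-dual cones \cite[Chapter II]{AMRT} rest on Siegel sets, and E.~Looijenga \cite{Loo} starts from a polyhedral cone whose translates cover the given cone. For unit groups of orders, \cite{BCNS} deduces finiteness from the compactness of the quotient of the well-rounded retract.

The purpose of this note is to prove Mertens' theorem without any fundamental domain or reduction theory. We place a long thin box along the ray through a point $x$ of the light cone. By Minkowski's theorem it contains a non-zero lattice vector. The box is so thin that integrality forces this vector, up to sign, into the closed cone. This bounds the minimum of $x$ (Lemma~\ref{lemBox}). It follows that the minimal vectors of a perfect point have a bounded Gram matrix, which leaves finitely many possibilities (Theorem~\ref{theoMain}). Admissibility is an immediate consequence of the same bound.

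Several ideas here are classical. Deducing finiteness from a Hermite inequality and $n$ independent minimal vectors is the pattern of the proof for positive definite forms (cf.\ \cite{Vor,Sch}). That a sufficiently short vector of an integral indefinite lattice is isotropic is a standard observation in reduction theory (cf.\ \cite[Chapter 9]{CasQF}), and J.~W.~S.~Cassels \cite{Cas55} combined integrality with lattice points near a ray to bound zeros of quadratic forms. For the Enriques lattice, a sharp inequality of the type of Lemma~\ref{lemBox} is known \cite[Section 2.7]{CD}. What we add is that a single box gives such an inequality for every integral hyperbolic lattice, isotropic or not, and that it replaces all three ingredients above.

Section~\ref{secPrelim} collects the definitions and the algorithm. Section~\ref{secHyp} contains the proof; the finiteness of the graph needs only Lemmas~\ref{lemCone} and~\ref{lemBox} and Section~\ref{subFin}. In Section~\ref{secPerf} we extract an explicit bound.

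\paragraph*{Notation}
Vectors are rows, and $e_1,\dots,e_n$ is the standard basis of $\R^n$. We fix a symmetric matrix $A\in\Z^{n\times n}$ with $n-1$ positive eigenvalues and one negative eigenvalue, where $n\geq 2$ (the case $n=1$ is trivial), and put
\[(x,y):=-xAy^{tr},\qquad N(x):=(x,x),\qquad \delta:=|\det A|.\]
The lattice $L:=\Z^n$ has the dual lattice $L^\#=\Z^nA^{-1}$, with Gram matrix $-A^{-1}$. In particular,
\begin{equation}\label{eqInt}
\delta\cdot(v,w)\in\Z\qquad\text{for all }v,w\in L^\#.
\end{equation}
The set $\{x\mid N(x)>0\}$ consists of two open convex cones $\calC$ and $-\calC$. The \emph{reduced automorphism group} $\Omega$ is the stabilizer of $\calC$ in $\Aut(L)=\{g\in\operatorname{GL}_n(\Z)\mid gAg^{tr}=A\}$. Thus $\Aut(L)=\Omega\times\{\pm I_n\}$.

\section{Preliminaries}\label{secPrelim}
We recall the notions of \cite{Opg,Mer} for the $\Omega$-invariant discrete set
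\[D:=L^\#\cap\Cbar\setminus\{0\}.\]
For $x\in\calC$, the \emph{$D$-minimum} and the set of \emph{$D$-minimal vectors} are
\[\mu_D(x):=\min_{d\in D}\,(x,d),\qquad M_D(x):=\{d\in D\mid (x,d)=\mu_D(x)\}.\]
By Lemma~\ref{lemCone} below, the minimum exists and is positive, and $M_D(x)$ is finite. The point $x$ is \emph{$D$-perfect} if $M_D(x)$ spans $\R^n$, and $P_D$ denotes the set of $D$-perfect points of minimum $1$. The set $D$ is called \emph{admissible} if $\inf_{d\in D}(x,d)=0$ for every $x\in\partial\calC$.

A \emph{direction} of $x\in P_D$ is a vector $r\neq0$ such that $(r,d)\geq0$ for all $d\in M_D(x)$, with equality for $n-1$ linearly independent ones. It is \emph{blind} if $r\in\Cbar$. A \emph{neighbour} of $x$ is a point $x+\rho r\in P_D$, where $\rho>0$ and $r$ is a non-blind direction. Joining every point of $P_D$ to its neighbours gives the \emph{$D$-Voronoi graph} $\Gamma_D$, on which $\Omega$ acts. The vertices and edges of the \emph{residue class graph} $\Gamma_D/\Omega$ are the orbits of vertices and edges of $\Gamma_D$.

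\begin{algo}[{\cite[Algorithm 2.2]{Mer}}, following \cite{Opg}]\label{alg}
We keep a list of points of $P_D$, each marked open or closed. At the start it consists of one open point. As long as there is an open point $x$, do the following.
\begin{enumerate}
\item Record generators of the stabilizer $\Omega_x$.
\item Go through the neighbours $y$ of $x$, one from each $\Omega_x$-orbit, and look for $\w\in\Omega$ such that $y\w$ is on the list. If there is none, append $y$ as an open point. If there is one and $y\w$ is open, record $\w$.
\item Close $x$.
\end{enumerate}
Finally, return the list and the recorded elements.
\end{algo}

The only result that our proofs quote is the following (cf.\ \cite[Chapter III]{CasGN}).

\begin{theorem}[Minkowski]\label{theoMink}
Let $\Lambda\subset\R^n$ be a full lattice of covolume $c$. Every compact convex set $K=-K$ of volume at least $2^nc$ contains a non-zero vector of $\Lambda$.
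\end{theorem}

\section{Hyperbolic Lattices}\label{secHyp}
\subsection{The Light Cone and Dual Cones}
\begin{remark}
In \cite{Mer} one works with the dual cones $\V_1^{>0}=\calC$ and $\V_2^{>0}=-\calC A$, paired by the standard scalar product, and with the non-zero integral points in the closure of $\V_2^{>0}$. The map $v\mapsto -vA$ carries our $D$ bijectively onto this set, and $x(-vA)^{tr}=(x,v)$. Hence the minima, the perfect points, the graph and the group are exactly those of \cite{Mer}.
\end{remark}

Given $x\in\calC$, complete $x/\sqrt{N(x)}$ to an orthogonal basis by vectors with $N=-1$. We call the resulting coordinates $v_1,\dots,v_n$ of a vector $v$ \emph{adapted to $x$}, and write $v'=(v_2,\dots,v_n)$. With the Euclidean product and length on $\R^{n-1}$ we have
\[(v,w)=v_1w_1-v'\cdot w',\qquad (x,v)=\sqrt{N(x)}\,v_1,\qquad \Cbar=\{v\mid |v'|\leq v_1\}.\]
In these coordinates $L^\#$ has covolume $\delta^{-1/2}$ for every $x$, because its Gram determinant is $\pm1/\delta$.

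\begin{lemma}\label{lemCone}
Let $x\in\calC$.
\begin{enumerate}[(i)]
\item We have $(x,d)>0$ for all $d\in D$, and for each $c>0$ only finitely many $d\in D$ satisfy $(x,d)\leq c$.
\item For $v,w\in\Cbar$ we have $0\leq (v,w)\leq 2(x,v)(x,w)/N(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\Cbar\setminus\{0\}$ the coordinate $v_1$ is positive and bounds all the others, which gives (i). For (ii), note that $|v'\cdot w'|\leq v_1w_1$.
\end{proof}

\subsection{A Bound for the Minimum and Admissibility}
\begin{lemma}\label{lemBox}
Put $\gamma:=n^{n-1}\delta^{n-2}$. Then $\mu_D(x)^2\leq\gamma N(x)$ for all $x\in\calC$.
\end{lemma}
\begin{proof}
In coordinates adapted to $x$, the box
\[|v_1|\leq\sqrt{\gamma},\qquad |v_2|,\dots,|v_n|\leq\frac1{\sqrt{n\delta}}\]
has volume $2^n\delta^{-1/2}$. By Theorem~\ref{theoMink} it contains some $v\in L^\#\setminus\{0\}$, and we may assume $v_1\geq0$. Now
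\[\delta N(v)\geq-\delta|v'|^2\geq-\frac{n-1}{n}>-1.\]
As $\delta N(v)$ is an integer by \eqref{eqInt}, we get $N(v)\geq0$. Hence $v\in D$ and $\mu_D(x)\leq(x,v)\leq\sqrt{\gamma N(x)}$.
\end{proof}

\begin{proposition}\label{propAdm}
The set $D$ is admissible.
\end{proposition}
\begin{proof}
Let $x\in\partial\calC$, $z\in\calC$ and $t>0$. Then $x+tz\in\calC$, and any $d\in M_D(x+tz)$ satisfies $0\leq(x,d)\leq(x+tz,d)\leq\sqrt{\gamma N(x+tz)}$. The last term tends to $0$ with $t$.
\end{proof}

\subsection{Neighbours and Automorphisms}\label{subSteps}
For completeness we check that every single instruction of Algorithm~\ref{alg} can be carried out. The arguments of this subsection are the usual ones of Voronoi theory (cf.\ \cite[Proposition 1.8]{Opg}). They play no role in the finiteness of the graph.

\begin{lemma}\label{lemStep}
The set $P_D$ is not empty, and every $x\in P_D$ has a neighbour in each non-blind direction.
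\end{lemma}
\begin{proof}
The closed set $R:=\{y\in\Cbar\mid (y,d)\geq1\text{ for all }d\in D\}$ lies in $\calC$ by Proposition~\ref{propAdm}. Let $x\in\calC$ have minimum $1$, and let $r\notin\Cbar$ satisfy $(r,d)\geq0$ for all $d\in M_D(x)$. Since $r\notin\Cbar$, there is a largest $\rho\geq0$ with $y:=x+\rho r\in R$.

We claim that some $d\in D$ has $(y,d)=1$ and $(r,d)<0$. For small $t>0$ we have $\frac12y+tr\in\calC$, so $(y+tr,d)\geq1$ for all $d\in D$ with $(y,d)\geq2$. If the claim were false, the finitely many other $d\in D$ would also satisfy $(y+tr,d)\geq1$ for small $t>0$. This contradicts the maximality of $\rho$.

Thus $\rho>0$ and $\mu_D(y)=1$. Moreover, $M_D(y)$ contains $M_D(x)\cap r^\perp$ and a vector outside $r^\perp$. This proves the second assertion. If $x$ is not perfect, choose $r\neq0$ orthogonal to $M_D(x)$, with its sign such that $r\notin\Cbar$. Then $M_D(y)$ spans a larger space than $M_D(x)$, and by repeating this we reach a point of $P_D$.
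\end{proof}

\begin{remark}\label{remSteps}
For $x\in\calC$ consider Hermite's majorant
\[Q_x(v):=\frac{2(x,v)^2}{N(x)}-N(v)=v_1^2+|v'|^2.\]
It is positive definite, so for rational $x$ we can list the vectors of $L^\#$ on which it is below a given bound.
\begin{enumerate}[(i)]
\item Let $x\in\calC$ be rational and let $d_0\in D$ be a multiple of $x$. Every $d\in M_D(x)$ has $Q_x(d)\leq 2(x,d_0)^2/N(x)$. So we can compute $M_D(x)$, decide whether $x\in P_D$, and if so find its directions, scaled to be rational, by linear algebra.
\item Each point of $P_D$ is rational, being the unique solution of rational linear equations. By Lemma~\ref{lemStep}, a search through the rational vectors finds a first point of $P_D$, and a search through the rational $\rho>0$ finds the neighbour in a given non-blind direction.
\item If $\w\in\Omega$ and $x\w=y$, then $Q_y(e_i\w)=Q_x(e_i)$ for all $i$. This leaves finitely many candidates for the rows of $\w$, so we can compute stabilizers and decide equivalence.
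\end{enumerate}
For methods suited to actual computations we refer to \cite[Section 3.3]{Mer}.
\end{remark}

\subsection{Finiteness of the Residue Class Graph}\label{subFin}
\begin{theorem}[Mertens]\label{theoMain}
For every integral hyperbolic matrix $A$, the graph $\Gamma_D/\Omega$ has finitely many vertices and edges, and Algorithm~\ref{alg} terminates.
\end{theorem}
\begin{proof}
\emph{Vertices.} For each $x\in P_D$ choose linearly independent $d_1,\dots,d_n\in M_D(x)$ and put
\[G:=\big((d_i,d_j)\big)_{i,j},\qquad \Lambda:=\Big\{a\in\R^n\;\Big|\;\sum_i a_id_i\in L^\#\Big\}.\]
Lemma~\ref{lemBox} says that $1/N(x)\leq\gamma$. By Lemma~\ref{lemCone}(ii), the entries of the integral matrix $\delta G$ therefore lie between $0$ and $2\delta\gamma$. So only finitely many $G$ occur. Comparing Gram determinants shows that $\Lambda$ contains $\Z^n$ with index $k=\sqrt{\delta|\det G|}$. Hence $\Z^n\subseteq\Lambda\subseteq\frac1k\Z^n$, and only finitely many pairs $(G,\Lambda)$ occur.

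Suppose that $\tilde x\in P_D$, with chosen vectors $\tilde d_1,\dots,\tilde d_n$, yields the same pair as $x$. The linear map $\w:d_i\mapsto\tilde d_i$ is an isometry, because the matrices $G$ agree. It maps $L^\#$ onto itself, because the lattices $\Lambda$ agree. Thus it also maps $L$, the dual of $L^\#$, onto itself. Finally, $(x\w,\tilde d_i)=1=(\tilde x,\tilde d_i)$ for all $i$, so $x\w=\tilde x$. In particular $\w$ preserves $\calC$ and belongs to $\Omega$. Hence $P_D/\Omega$ is finite.

\emph{Edges.} It suffices to show that each $x\in P_D$ has finitely many neighbours. Since $M_D(x)$ is finite, $x$ has finitely many directions up to scaling, so its neighbours lie on finitely many lines. A line contains at most two points of $P_D$. Indeed, if $y\in P_D$ lay strictly between distinct points $u,z\in P_D$, then $(u,d)=(z,d)=1$ for all $d\in M_D(y)$, which forces $u=z$.

\emph{Termination.} The points on the list are pairwise inequivalent, and each pass through the loop closes one of them. So there are at most $|P_D/\Omega|$ passes. The initialization and each pass are finite computations by Remark~\ref{remSteps}.
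\end{proof}

\begin{remark}
The meaning of the output comes, as in \cite{Mer}, from the general theory in \cite[Theorems 1.9 and 2.2]{Opg}. If $D$ is discrete, invariant and admissible and $\Omega$ acts properly discontinuously on $\calC$, then $\Gamma_D$ is connected, the final list represents $P_D/\Omega$, and the recorded elements generate $\Omega$. Admissibility is Proposition~\ref{propAdm}. For proper discontinuity, let $x$ and $x\w$ lie in a fixed compact subset of $\calC$. As $Q_x$ depends continuously on $x$, the identity $Q_{x\w}(e_i\w)=Q_x(e_i)$ bounds the rows of $\w$ uniformly, so only finitely many $\w$ occur.
\end{remark}

\section{Performance of the Algorithm}\label{secPerf}
The running time analysis in \cite[Section 4.1]{Mer} takes the number of classes of perfect points as given. Counting the pairs $(G,\Lambda)$ bounds this number in advance. The bound is crude, but it is polynomial in $\delta$ for fixed $n$.

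\begin{proposition}
Let $B:=2\delta\gamma=2(n\delta)^{n-1}$. Then $|P_D/\Omega|$, and hence the number of passes in Algorithm~\ref{alg}, is at most $(B+1)^{n(n+1)}$.
\end{proposition}
\begin{proof}
We keep the notation of the proof of Theorem~\ref{theoMain}. There are at most $(B+1)^{n(n+1)/2}$ matrices $G$, and $G$ determines $k$. In coordinates adapted to $x$, each $d_i$ has squared Euclidean length at most $2/N(x)\leq B/\delta$. Hadamard's inequality gives $k\delta^{-1/2}\leq(B/\delta)^{n/2}$, so $k\leq B^{n/2}$.

By duality, the number of lattices containing $\Z^n$ with index $k$ equals the number $s_n(k)$ of sublattices of index $k$ in $\Z^n$. The Hermite normal form gives $s_1(k)=1$ and $s_n(k)=\sum_{a\mid k}a^{n-1}s_{n-1}(k/a)$, whence $s_n(k)\leq k^n$ by induction. So each $G$ occurs with at most $B^{n^2/2}$ lattices $\Lambda$, and the bound follows.
\end{proof}

\end{document}
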